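\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{DE}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}_7}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cuboid}{\mathrm{cuboid}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\setcore}{\mathrm{setcore}}
\newcommand{\cocycle}{\mathrm{cocycle}}

\title{A short proof of the simplex theorem for clean tangled clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

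\maketitle

\begin{abstract}
Abdi, Cornu\'ejols and Superdock attached to each clean tangled clutter a set of $0$--$1$ points, its \emph{setcore}. They showed that the setcore spans a simplex exactly when it is the cocycle space of a binary projective geometry, and that such a simplex of dimension greater than three forces the lines of the Fano plane as a minor.

We give short proofs of both theorems. The first is proved without induction. The coordinates of a simplicial setcore, written as signs, form an orthonormal basis together with the constant function. Orthogonality in a minor then shows that this basis is closed under multiplication. In the second, one expectation argument replaces the theory of monochromatic covers used originally.

The only result on clean clutters that we assume is the existence of a fractional packing of value two, on which the definition of the setcore already depends.
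\end{abstract}

\section{Introduction}

Fix a finite set $V$ of \emph{elements}. A \emph{clutter} over $V$ is a family $\cC$ of pairwise incomparable subsets of $V$, called \emph{members}. A set of elements meeting all members is a \emph{cover}, and $\tau(\cC)$ denotes the least size of a cover. The minimal covers make up the \emph{blocker} $b(\cC)$, which satisfies $b(b(\cC))=\cC$~\cite{EF}. For disjoint $I,J\subseteq V$, \emph{deleting} $I$ and \emph{contracting} $J$ gives the \emph{minor} $\cC\setminus I/J$. This is the clutter over $V-(I\cup J)$ formed by the minimal sets $C-J$ with $C\in\cC$ and $C\cap I=\emptyset$. Hence, for $B\subseteq V-(I\cup J)$,
\begin{equation}\label{covers}
B \text{ is a cover of } \cC\setminus I/J \quad\Longleftrightarrow\quad B\cup I \text{ is a cover of } \cC.
\end{equation}

A \emph{delta} is a clutter of the form $\{\{1,2\},\ldots,\{1,n\},\{2,\ldots,n\}\}$ with $n\geq 3$. An \emph{extended odd hole} is a clutter whose smallest members are the edges of an odd cycle of length at least five passing through all the elements.

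\begin{DE}[\cite{ACGT,ACHL}]
A clutter is \emph{clean} if none of its minors is a delta or the blocker of an extended odd hole. It is \emph{tangled} if $\tau=2$ and the covers of size two together contain all the elements.
\end{DE}

Minors of clean clutters are clean, and all ideal clutters and binary clutters are clean~\cite{ACGT}. Abdi, Cornu\'ejols and Superdock~\cite{ACS} proved three theorems on the geometry of clean tangled clutters. We regard the second, Theorem~\ref{main} below, as the main one, and we prove all three.

\subsection{The core and the setcore}

A \emph{fractional packing} of $\cC$ is a vector $y\in\mathbb{R}_+^{\cC}$ giving total weight at most one to the members through each element. Its \emph{value} is $\sum_C y_C$. As in~\cite{ACS}, the starting point is the following published result.

\begin{theorem}[\cite{AL}, Theorem 3, and \cite{ACL}, Lemma 1.6]\label{dense}
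If $\cC$ is clean and $\tau(\cC)\geq 2$, then $\cC$ admits a fractional packing of value two.
\end{theorem}

Let $\cC$ be clean and tangled. Its \emph{core}, $\core(\cC)$, consists of the members that get positive weight in at least one fractional packing of value two. The covers of size two are the edges of a graph $G(\cC)$ on $V$, and the number of components of this graph is the \emph{rank} of $\cC$.

For $S\subseteq\{0,1\}^r$, let $\cuboid(S)$ be the clutter on $2r$ elements whose members have the incidence vectors $(p_1,1-p_1,\ldots,p_r,1-p_r)$, $p\in S$. Two elements lying in exactly the same members are \emph{duplicates}, and a \emph{duplication} of a clutter arises by adding duplicates of its elements. Two subsets of $\{0,1\}^r$ are \emph{isomorphic} if they differ by permuting coordinates and complementing some of them.

\begin{theorem}[\cite{ACS}, Theorem 1.5; proved in \S\ref{sec:core}]\label{setcore}
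For every clean tangled clutter $\cC$ of rank $r$ there is a set $S\subseteq\{0,1\}^r$ with the following properties:
\begin{enumerate}[(i)]
\item $\core(\cC)$ is a duplication of $\cuboid(S)$, and this determines $S$ up to isomorphism;
\item the fractional packings of $\cC$ of value two correspond bijectively to the expressions of $\frac12\cdot\mathbf{1}$ as a convex combination of $S$;
\item $\conv(S)$ has dimension $r$, and $\frac12\cdot\mathbf{1}$ is an interior point of it.
\end{enumerate}
\end{theorem}

The set $S$, taken up to isomorphism, is the \emph{setcore} of $\cC$, written $\setcore(\cC)$.

\subsection{Simplices and projective geometries}

For $k\geq 1$, the points of the projective geometry $PG(k-1,2)$ are the nonzero vectors of $GF(2)^k$. Its \emph{cocycle space} lists the values of the $2^k$ linear functionals at these points:
$$\cocycle(PG(k-1,2))=\left\{(a^\top z)_{a\neq \mathbf{0}} : z\in GF(2)^k\right\}\subseteq\{0,1\}^{2^k-1}.$$
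For $k=2$ this is the tetrahedron $\{000,110,101,011\}$.

\begin{theorem}[\cite{ACS}, Theorems 1.7 and 2.11; proved in \S\ref{sec:PG}]\label{main}
The following are equivalent for a clean tangled clutter $\cC$:
\begin{enumerate}[(i)]
\item $\conv(\setcore(\cC))$ is a simplex;
\item $\cC$ has only one fractional packing of value two;
\item $\setcore(\cC)$ is isomorphic to $\cocycle(PG(k-1,2))$ for some $k\geq 1$.
\end{enumerate}
\end{theorem}

\subsection{The Fano plane}

Let $P:=GF(2)^3-\{\mathbf{0}\}$. The seven triples $\{a,b,a+b\}\subseteq P$ are the \emph{lines} of the Fano plane. They form a clutter $\LL$ over $P$, and $b(\LL)=\LL$.

\begin{theorem}[\cite{ACS}, Theorem 1.8; proved in \S\ref{sec:fano}]\label{fano}
If $\cC$ is a clean tangled clutter of rank at least four and $\conv(\setcore(\cC))$ is a simplex, then $\LL$ is a minor of $\cC$.
\end{theorem}

\subsection{Relation to earlier work}

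The only earlier proofs of these theorems known to us are those of~\cite{ACS}; statement numbers refer to its arXiv version. We keep their method of splitting a clutter along a component of $G(\cC)$ and averaging packings of the two resulting minors. The proof of Theorem~\ref{setcore} is essentially theirs. That the two minors are tangled is due to Abdi, Cornu\'ejols, Guenin and Tun\c{c}el~\cite{ACGT}; we derive it from Theorem~\ref{dense} in a few lines. The link between uniqueness of a packing and affine independence also appears in work of Kashiwabara and Sakuma~\cite{KS}.

The main simplification is in the hard direction of Theorem~\ref{main}. In~\cite{ACS} it is an induction. The minors are assumed to come from projective geometries, and their sizes are shown to agree. Their columns are then matched by counting and shown to be closed under addition, and the incidence matrix is reassembled from four blocks (Lemma~4.4 there). We need no structure theory for the minors. We use only that any two elements are either uncorrelated or perfectly correlated. Applied to $\cC$, this fact gives an orthonormal basis. Applied to a minor, it makes the basis a group. The last step is a form of the familiar recognition of Sylvester's matrices among Hadamard matrices through products of rows; compare~\cite{MT}.

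For Theorem~\ref{fano} we follow the plan of~\cite[\S5]{ACS}: reduce to rank seven, find covers on six lines by averaging, obtain the seventh, and contract. What is new is the Claim in Lemma~\ref{six}. It produces the seventh line and shrinks the covers at the same time. This makes unnecessary the theorem on monochromatic covers, the Resolution Principle, the analysis of minimal trees, and the classification of cores of small rank.

\subsection{Outline of the paper}

In \S\ref{sec:core} we restate packings as probability distributions and prove Theorem~\ref{setcore}. Theorem~\ref{main} is proved in \S\ref{sec:PG}; it uses only \S\ref{sec:lemmas} and the definition of the setcore in Theorem~\ref{setcore}~(i). Theorem~\ref{fano} is proved in \S\ref{sec:fano}, and \S\ref{sec:end} comments on a related conjecture.

\section{Balanced distributions and the setcore}\label{sec:core}

This section sets up the probabilistic notation, establishes the facts about minors that we need, and proves Theorem~\ref{setcore}.

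\subsection{Some lemmas}\label{sec:lemmas}

For an element $v$ and a member $C$, put $x_v(C):=1$ if $v\in C$, and $x_v(C):=-1$ otherwise. A probability distribution on the members is \emph{balanced} if $\E[x_v]=0$ for all $v\in V$.

\begin{RE}\label{balanced}
In a tangled clutter, $y$ is a fractional packing of value two if and only if $y/2$ is a balanced distribution. In that case, each member of positive weight contains exactly one element of each cover of size two.
\end{RE}
\begin{proof}
The first condition says that $y/2$ is a distribution with $\E[x_v]\leq 0$ for all $v$. If $\{u,v\}$ is a cover, then $x_u+x_v\geq 0$ on every member. So $\E[x_u]=\E[x_v]=0$, and $x_u+x_v=0$ on the support. Every element lies in such a cover.
\end{proof}

\paragraph{Sides and signs.}
From now on $\cC$ is a clean tangled clutter over $V$ of rank $r$. Let $G:=G(\cC)$, and let $K_1,\ldots,K_r$ be the vertex sets of its components. The core is nonempty by Theorem~\ref{dense}, and each of its members contains exactly one end of every edge of $G$. Thus $G$ is bipartite. Call the two colour classes $U_i,V_i$ of $K_i$ its \emph{sides}. Both are nonempty, and every core member meets $K_i$ in exactly $U_i$ or exactly $V_i$.

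For $C\in\core(\cC)$, define $f_i(C)\in\{\pm1\}$ and $p(C)\in\{0,1\}^r$ by
$$f_i(C)=(-1)^{p(C)_i}:=\begin{cases}1&\text{if } C\cap K_i=V_i,\\ -1&\text{if } C\cap K_i=U_i.\end{cases}$$
On the core, $x_v=f_i$ for $v\in V_i$, and $x_v=-f_i$ for $v\in U_i$. Let
$$S:=\{p(C):C\in\core(\cC)\}.$$
The map $C\mapsto p(C)$ is a bijection from the core to $S$, and the core is a duplication of $\cuboid(S)$. Exchanging the names $U_i,V_i$ complements coordinate $i$ of $S$.

Balanced distributions are supported on the core. By Remark~\ref{balanced}, the following therefore correspond bijectively:
\begin{equation}\label{dictionary}
\begin{gathered}
\text{fractional packings of value two;}\qquad\text{balanced distributions;}\\
\text{expressions of $\tfrac12\cdot\mathbf{1}$ as a convex combination of $S$.}
\end{gathered}
\end{equation}

\paragraph{Passing to minors.}
The next lemma is Theorem~\ref{dense} applied to a minor.

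\begin{LE}\label{tool}
Let $Z$ be a nonempty union of components of $G$, and let $W\subseteq V-Z$. Assume that $W\cup\{z\}$ is not a cover of $\cC$ for any $z\in Z$. Then:
\begin{enumerate}[(a)]
\item deleting $W$ and contracting $V-(W\cup Z)$ gives a clean tangled clutter whose graph contains $G[Z]$;
\item there is a random member $C$ of $\cC$, always disjoint from $W$, such that for each $K_i\subseteq Z$ the set $C\cap K_i$ equals $U_i$ with probability $\frac12$ and $V_i$ with probability $\frac12$.
\end{enumerate}
\end{LE}
\begin{proof}
By \eqref{covers}, the minor has no cover of size at most one, while each edge of $G[Z]$ is a cover of it. This gives (a). Draw a member $C'$ of the minor from a balanced distribution. By Remark~\ref{balanced}, $C'$ meets each $K_i\subseteq Z$ in one side, and the two sides are equally likely. For (b), extend $C'$ to a member $C$ of $\cC$ with $C\cap W=\emptyset$ and $C\cap Z=C'$.
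\end{proof}

For $r\geq 2$ and $i\in[r]:=\{1,\ldots,r\}$, let
$$\cC_i^{+}:=\cC\setminus U_i/V_i\qquad\text{and}\qquad \cC_i^{-}:=\cC\setminus V_i/U_i.$$
A member of $\cC$ that avoids one side of $K_i$ contains the other side, since the edges of $G$ are covers. So we may identify the members of $\cC_i^+$ with the members of $\cC$ that meet $K_i$ in $V_i$, and those of $\cC_i^-$ with the members that meet $K_i$ in $U_i$. Distributions on the two minors then become distributions on $\cC$.

\begin{LE}\label{split}
Let $r\geq 2$ and $i\in[r]$. Then $\cC_i^+$ and $\cC_i^-$ are clean and tangled, and their graphs contain $G-K_i$. If $\mu^+$ and $\mu^-$ are balanced distributions of these two minors, then $\frac12(\mu^++\mu^-)$ is a balanced distribution of $\cC$.
\end{LE}
\begin{proof}
Let $w\in V-K_i$. No edge of $G$ joins $w$ to $K_i$, so Lemma~\ref{tool}~(b) applies with $W=\{w\}$ and $Z=K_i$. It gives a member avoiding $U_i\cup\{w\}$ and a member avoiding $V_i\cup\{w\}$, so neither set is a cover. As $w$ was arbitrary, Lemma~\ref{tool}~(a) applies with $Z=V-K_i$ and with $W=U_i$ or $W=V_i$. This proves the first assertion.

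For $v\notin K_i$, the function $x_v$ has mean zero under both $\mu^+$ and $\mu^-$. For $v\in K_i$, it has mean $1$ under one of them and $-1$ under the other.
\end{proof}

\subsection{Proof of Theorem~\ref{setcore}}

We take the set $S$ defined above. Part (ii) is \eqref{dictionary}.

For (iii), it suffices to show that the convex hull of the sign vectors $(f_1(C),\ldots,f_r(C))$, $C\in\core(\cC)$, contains $\pm e_i$ for every unit vector $e_i$. If $r=1$, this holds because $f_1$ has mean zero under a balanced distribution. If $r\geq 2$, take $\mu^+,\mu^-$ as in Lemma~\ref{split}. They are supported on the core because their average is balanced, and the mean sign vector under $\mu^\pm$ is $\pm e_i$.

It remains to prove the uniqueness in (i). By (iii), $f_i\neq\pm f_j$ for $i\neq j$. So the classes of duplicates in the core are exactly the $2r$ sides. Suppose the core is a duplication of $\cuboid(S')$, where $S'\subseteq\{0,1\}^r$. The $2r$ elements of $\cuboid(S')$ must then represent the $2r$ sides, one each. The two elements belonging to one coordinate lie in complementary sets of members, so they represent the two sides of one component. Hence $S'$ is isomorphic to $S$. \qed

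\section{Simplices and projective geometries}\label{sec:PG}

In this section we compute the correlations of order two and three when the balanced distribution is unique, and deduce Theorem~\ref{main}. We write $\varepsilon$ for a sign, identified with $\pm1$.

\subsection{Correlations}

\begin{LE}\label{corr}
Suppose a clean tangled clutter $\cC$ has a unique balanced distribution $\mu$, and let $\E$ denote expectation under $\mu$.
\begin{enumerate}[(a)]
\item If $r\geq2$, then each $\cC_i^\varepsilon$ has a unique balanced distribution, namely $\mu$ conditioned on $f_i=\varepsilon$.
\item $\E[x_ux_v]=\pm1$ if $u,v$ lie in the same component of $G(\cC)$, and $\E[x_ux_v]=0$ otherwise.
\item Let $i,j,l\in[r]$ be distinct, and let $\varepsilon$ be either sign. Then $\E[f_if_jf_l]=\pm1$ if $K_j,K_l$ lie in the same component of $G(\cC_i^\varepsilon)$, and $\E[f_if_jf_l]=0$ otherwise.
\end{enumerate}
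\end{LE}
\begin{proof}
{\bf (a)} Let $\mu^+,\mu^-$ be any balanced distributions of $\cC_i^+,\cC_i^-$. By Lemma~\ref{split} and uniqueness, $\mu=\frac12(\mu^++\mu^-)$. As $f_i=\varepsilon$ on the support of $\mu^\varepsilon$, conditioning $\mu$ on $f_i=\varepsilon$ gives $\mu^\varepsilon$.

{\bf (b)} If $u,v\in K_i$, then each of $x_u,x_v$ is $f_i$ or $-f_i$ on the core. If $u\in K_i$ and $v\notin K_i$, then by (a), $x_v$ has mean zero conditioned on either value of $x_u$.

{\bf (c)} The distribution $\mu^\varepsilon$ has density $1+\varepsilon f_i$ with respect to $\mu$, and $\E[f_jf_l]=0$ by (b). Therefore, for $u\in V_j$ and $v\in V_l$,
$$\E_{\mu^\varepsilon}[x_ux_v]=\E[(1+\varepsilon f_i)f_jf_l]=\varepsilon\,\E[f_if_jf_l].$$
By Lemma~\ref{split} and (a), we may apply (b) to $\cC_i^\varepsilon$ to evaluate the left-hand side.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

{\bf (i) $\Leftrightarrow$ (ii).} Every point of $S$ is a vertex of the cube, and hence of $\conv(S)$. So (i) says that $S$ is affinely independent, which implies (ii) by \eqref{dictionary}. Conversely, the unique balanced distribution is positive on the whole core, by the definition of the core. Adding to it a small multiple of an affine dependence of $S$ would give a second one.

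\medskip\noindent
{\bf (i), (ii) $\Rightarrow$ (iii).} Name the sides so that $V_1\cup\cdots\cup V_r$ is a core member, and let $f_0$ be the constant function $1$. Give the real functions on the core the inner product $\E[fg]$, taken under the balanced distribution. By balance and Lemma~\ref{corr}~(b), the functions $f_0,f_1,\ldots,f_r$ are orthonormal. By (i), the core has at most $r+1$ members. So these functions form a basis, and $|S|=r+1$.

Take distinct $i,j\in[r]$. The function $f_if_j$ is nonzero, so $\E[f_if_jf_l]\neq 0$ for some $l\in\{0,\ldots,r\}$. Here $l\notin\{0,i,j\}$, because $\E[f_if_j]=\E[f_j]=\E[f_i]=0$. By Lemma~\ref{corr}~(c), the $\pm1$-valued function $f_if_jf_l$ has mean $\pm1$, so it is constant. It equals $1$ on the member $V_1\cup\cdots\cup V_r$, so $f_if_j=f_l$.

Thus $\{f_0,\ldots,f_r\}$ is a group under pointwise multiplication, in which every square is the identity. Hence $r+1=2^k$ for some $k\geq1$, and we can index the functions by $GF(2)^k$ so that
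\begin{equation}\label{group}
f_af_b=f_{a+b}\qquad\text{for all } a,b\in GF(2)^k.
\end{equation}
The components are now indexed by the nonzero vectors. Equation \eqref{group} says that for each $p\in S$, the map $a\mapsto p_a$, extended by $p_{\mathbf 0}:=0$, is linear over $GF(2)$. So $S\subseteq\cocycle(PG(k-1,2))$. Both sets have $2^k$ points, so they are equal.

\medskip\noindent
{\bf (iii) $\Rightarrow$ (i).} The $2^k$ vectors $\big((-1)^{a^\top z}\big)_{a\in GF(2)^k}$, $z\in GF(2)^k$, are pairwise orthogonal, since a nonzero linear functional takes the values $0$ and $1$ equally often. All of them have entry $1$ at $a=\mathbf{0}$, so dropping that entry leaves affinely independent vectors. These are the images of the points of $\cocycle(PG(k-1,2))$ under the affine bijection $p\mapsto \mathbf{1}-2p$. Isomorphism preserves affine independence. \qed

\subsection{An application to minors}

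\begin{CO}\label{minors}
Suppose $\cC$ satisfies the conditions of Theorem~\ref{main} with $k\geq 2$, and index its components as in \eqref{group}. Then each $\cC_a^\varepsilon$ also satisfies these conditions. The components of its graph are the sets $K_b\cup K_{a+b}$ with $b\notin\{\mathbf{0},a\}$, so its rank is $2^{k-1}-1$.
\end{CO}
\begin{proof}
Condition (ii) holds by Lemma~\ref{corr}~(a). By Lemma~\ref{split}, the components are unions of sets $K_b$. By Lemma~\ref{corr}~(c), distinct sets $K_b,K_c$ lie in the same component exactly when $\E[f_{a+b+c}]\neq0$, that is, when $c=a+b$.
\end{proof}

\section{The Fano plane as a minor}\label{sec:fano}

We first give a sufficient condition for an $\LL$ minor, and then verify it to prove Theorem~\ref{fano}. When the components are indexed by $P$, we write $U_I:=\bigcup_{a\in I}U_a$ for $I\subseteq P$, and define $V_I$ and $K_I$ likewise.

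\subsection{Six lines suffice}

\begin{LE}\label{six}
Let $\cC$ be a clean tangled clutter of rank seven, with components indexed by $P$. Assume that
\begin{enumerate}[(a)]
\item for every line $L$, the set $N_L:=U_L\cup V_{P-L}$ is not a cover, and
\item for at least six lines $L$, the set $V_L$ is a cover.
\end{enumerate}
Then $\LL$ is a minor of $\cC$.
\end{LE}
\begin{proof}
We begin by strengthening (b).

\begin{claim*}
For every line $L=\{a,b,c\}$, with its points in any order, there is $w\in V_a$ such that $\{w\}\cup V_b\cup V_c$ is a cover. In particular, all seven sets $V_L$ are covers.
\end{claim*}
\begin{cproof}
Suppose there is no such $w$. Let $W:=V_b\cup V_c$ and $Z:=K_a\cup K_{P-L}$, and let $L',L''$ be the other two lines through $a$. Both $N_{L'}$ and $N_{L''}$ contain $W$, and their union contains $Z-V_a$. By (a) and our supposition, $W\cup\{z\}$ is not a cover for any $z\in Z$. Let $C$ be the random member given by Lemma~\ref{tool}~(b), and let
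$$A:=\{d\in P-L: C\cap V_d\neq\emptyset\}.$$
Each of the four points outside $L$ lies in $A$ with probability $\frac12$, so $\E|A|=2$.

With probability $\frac12$, the member $C$ avoids $V_a$, and hence all of $V_L$. Thus $V_L$ is not a cover, and by (b), $V_M$ is a cover for every line $M\neq L$. The two such lines through $b$ split $P-L$ into two pairs. As $C$ avoids $V_b$, the set $A$ meets both pairs, so $|A|\geq2$ always.

Every pair in $P-L$ lies on a line whose third point is in $L$. So when $C$ avoids $V_L$, the set $A$ meets all six pairs, and $|A|\geq 3$. Hence $\E|A|\geq\frac52$, a contradiction.
\end{cproof}

We now use induction on $|V|$. Suppose that $|K_a|\geq3$ for some $a$. For each of the three lines through $a$, choose an element $w\in V_a$ as in the Claim. Take two leaves of a spanning tree of $G[K_a]$. One of them, say $u$, was chosen for at most one line.

The covers of $\cC/u$ are the covers of $\cC$ that avoid $u$. Since $G[K_a]-u$ is connected and has at least two vertices, $\cC/u$ is clean and tangled, of rank seven, with sides $U_d-\{u\}$ and $V_d-\{u\}$ for $d\in P$. It inherits (a). By the Claim, it satisfies (b) through the four lines missing $a$ and at least two of the lines containing $a$. So the induction hypothesis applies to $\cC/u$.

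We may therefore assume that every side is a single element. Identify the element of $V_a$ with $a$, and consider the clutter $\cC/U_P$ over $P$. By the Claim, every line is a cover of it. By (a), none of its covers is disjoint from a line. As $b(\LL)=\LL$, each of its covers therefore contains a line. Thus $b(\cC/U_P)=\LL$, and so $\cC/U_P=\LL$.
\end{proof}

\subsection{Proof of Theorem~\ref{fano}}

By Theorem~\ref{main}, the rank is $2^k-1$ with $k\geq3$. Applying Corollary~\ref{minors} repeatedly, we may assume that $k=3$. Index the components by $P$ as in \eqref{group}. The eight core members then correspond to the eight linear functionals on $GF(2)^3$.

A \emph{pattern} on a line $L$ is the union of three sides, one from each $K_a$, $a\in L$. Call it \emph{even} if it uses an even number of the sides $U_a$. The four even patterns correspond to the linear functionals on the subspace $L\cup\{\mathbf{0}\}$. So $C\cap K_L$ is an even pattern for every core member $C$, and each even pattern arises from exactly two core members.

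\begin{claim*}
On each line, at most one even pattern fails to be a cover.
\end{claim*}
\begin{cproof}
Take two even patterns on $L=\{a,b,c\}$. They differ in exactly two components, so they share a side $W$, say of $K_a$. No other even pattern on $L$ contains $W$.

Let $\cC_a^\varepsilon$ be the minor in which $W$ is deleted. By Corollary~\ref{minors}, $K_b\cup K_c$ is a component of its graph, so that graph has an edge $\{u,v\}$ with $u\in K_b$ and $v\in K_c$. By \eqref{covers}, $W\cup\{u,v\}$ is a cover of $\cC$, and so is the pattern $T$ containing it.

If $T$ were not even, then $K_L-T$ would be even, and some core member would miss $T$. So $T$ is even, and it is one of our two patterns.
\end{cproof}

By the Claim, there are at most $2\cdot7=14$ pairs $(C,L)$ such that $C$ is a core member, $L$ is a line, and $C\cap K_L$ is not a cover. As $14<2\cdot8$, some core member $C_0$ occurs in at most one such pair. Rename the sides so that $C_0=V_P$. Then condition (b) of Lemma~\ref{six} holds.

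After the renaming, each product $f_af_bf_{a+b}$ is still constant, and it equals $1$ on $C_0$. So \eqref{group} still holds, and $S$ still consists of all the linear functionals. For a line $L$, the functional with kernel $L\cup\{\mathbf{0}\}$ gives the member $V_L\cup U_{P-L}$, which is disjoint from $N_L$. Thus condition (a) holds too, and Lemma~\ref{six} gives the required minor. \qed

\section{A direction for further research}\label{sec:end}

It is conjectured in~\cite{ACS} that every clean tangled clutter has a subfamily that is a duplication of $\cuboid(\cocycle(PG(k-1,2)))$ for some $k$. Theorem~\ref{main} is the case of a unique balanced distribution, and our argument does not go beyond that case. In general, Lemma~\ref{split} gives, for each $i$, a balanced distribution under which $f_i$ is orthogonal to all the other $f_j$. Uniqueness is what lets a single distribution serve for every $i$. It would be interesting to know when such a common distribution exists without uniqueness.

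\end{document}
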